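\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\FF}{{\cal F}}
\newcommand{\KK}{{\cal K}}
\newcommand{\MM}{{\cal M}}
\newcommand{\TT}{{\cal T}}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\begin{document}
\title{Exponential attractors for stochastic reaction--diffusion systems: a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
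\maketitle

\begin{abstract}
Shirikyan and Zelik proved that a reaction--diffusion system with additive white noise has a random exponential attractor which is H\"older continuous in the amplitude of the noise. We give a short proof of their theorem. The attractor is defined by one formula, directly in continuous time, and the analysis of the nonlinear equation is reduced to the $L^2$ energy inequalities for a solution and for the difference of two solutions. No smoothing property, compact absorbing set, or ergodic theorem is used. As a by-product, the additional regularity and growth assumptions of the original proof are removed.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s1}
An exponential attractor of a dissipative PDE is a compact semi-invariant set of finite fractal dimension which attracts bounded sets at an exponential rate. The notion goes back to~\cite{EFNT94}. The usual construction rests on a smoothing property for differences of solutions~\cite{EMZ00}, and it yields sets that are H\"older continuous under perturbations~\cite{FGMZ04,EMZ05}; see the surveys~\cite{Zel23,CzS25}. Shirikyan and Zelik~\cite{SZ13} carried this theory over to random dynamical systems (RDS). They obtained forward attraction with non-random constants, together with continuity in time and in a parameter. The later general results of~\cite{CaS17,Zho17} concern pullback attraction and also proceed by iterating a one-step covering estimate with random constants. The only proof known to us of the full result of~\cite{SZ13} is the original one, an account of which is also given in~\cite[Section~8]{Zel23}.

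Our purpose is to give a simpler proof. The problem in question is
\begin{align}
\dot u-a\Delta u+f(u)&=h(x)+\e\,\eta(t,x),\quad x\in D,\label{1.1}\\
u\bigr|_{\p D}&=0,\qquad u(0)=u_0,\label{1.2}
\end{align}
where $D\subset\R^n$ is a smooth bounded domain, $u$ takes values in~$\R^m$, the noise~$\eta$ is white in time, and $\e\in[-1,1]$. Under the hypotheses listed in Section~\ref{s2.2}, it generates an RDS $\{\varphi_t^{\e,\omega}\}$ in $H=L^2(D,\R^m)$ over the Wiener shift~$\{\theta_t\}$. Below, $d$ and~$d^s$ are the one-sided and symmetric Hausdorff distances in~$H$.

\begin{mta}
There are random compact sets $\MM_\omega^\e\subset H$ with the following properties, valid for all $\e\in[-1,1]$ and all~$\omega$ in a shift-invariant event of full measure.

\smallskip
\noindent
{\sl Semi-invariance}. The map $\varphi_t^{\e,\omega}$ takes $\MM_\omega^\e$ into $\MM_{\theta_t\omega}^\e$ for each $t\ge0$.

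\smallskip
\noindent
{\sl Exponential attraction}. For every ball $B\subset H$ there is a number~$C(B)$, independent of~$\omega$ and~$\e$, such that
$$
d\bigl(\varphi_t^{\e,\omega}(B),\MM_{\theta_t\omega}^\e\bigr)\le C(B)e^{-t},\quad t\ge0.
$$

\noindent
{\sl Finite-dimensionality}. The fractal dimension of~$\MM_\omega^\e$ is bounded by a number independent of~$\omega$ and~$\e$.
\end{mta}

\begin{mtb}
The sets in Theorem~A can be chosen so that $\MM_\omega^0$ is non-random and
$$
d^s\bigl(\MM_\omega^\e,\MM_{\theta_s\omega}^{\e'}\bigr)\le P_\omega\bigl(|\e-\e'|+|s|\bigr)^\gamma
\quad\mbox{for $\e,\e',s\in[-1,1]$},
$$
where $\gamma\in(0,1]$ is non-random and all the moments of~$P_\omega$ are finite. In particular, $d^s(\MM_\omega^\e,\MM^0)\to0$ almost surely as $\e\to0$.
\end{mtb}

These statements contain Theorems~A and~B of~\cite{SZ13} and their precise form, Theorem~4.1 of that paper. The latter assumes in addition that $h\in H^2\cap H_0^1$, that the Wiener process has $H^3$~regularity, and that the growth exponent of~$f$ is at most~$\frac{n}{n-2}$. We need none of this. The finiteness of the moments of~$P_\omega$ is mentioned in~\cite{SZ13} without proof. We do not reprove the abstract theorems of~\cite[Section~3]{SZ13}, which have different hypotheses and give attraction in a stronger norm; our argument bypasses them.

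The proof in~\cite{SZ13} requires a stable random absorbing ball in~$H_0^1$ and a Lipschitz estimate from~$L^2$ to~$H_0^1$ whose random constant has finite moments. Nets are then built by induction, their size and their dependence on parameters are controlled by the Birkhoff theorem, and a separate argument leads from discrete to continuous time. We replace all this by two observations.

The first is that {\it the covering estimate need not be random}. The noise does not enter the energy inequality for the difference of two solutions. By differentiating a sum of Gaussians $\sum_{i,l}\exp(-\|u_i-u_l\|^2/r(t)^2)$, we deduce from this inequality that the time-$k$ image of a ball of radius~$e^k$ is covered by~$e^{Ck}$ balls of radius~$Ce^{-k}$, whatever~$\omega$ is. This takes a few lines and involves no iteration.

The second is that {\it the nets need not be chosen continuously}. We choose them arbitrarily, in the space of initial data, at a stationary discrete set of times. Each point~$v$ of a net is then replaced by a segment $[0,\chi v]$, where~$\chi$ is a Lipschitz cut-off in time and in~$\e$. In this way a net is switched on and off continuously, and the dimension stays finite. The attractor is the closure of the union of forward images of these segments.

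Several ingredients come from earlier work. For deterministic semigroups, Pra\v z\'ak~\cite{Pra03} showed that an exponential covering bound suffices for an exponential attractor; see also~\cite{CzS25}. Taking forward images of nets, and obtaining H\"older continuity by balancing a truncation error against an exponentially growing constant, are the devices of~\cite{EFNT94,FGMZ04,EMZ05,SZ13}. The stationary set of times is an explicit cross-section in the sense of Ambrose~\cite{Amb41}. The sum of Gaussians is the correlation sum of~\cite{GP83} in the form used in~\cite{Dik96}, and the positive definiteness of the Gaussian kernel is classical~\cite{Sch38}. Finally, the recent preprint~\cite[Theorem~4.2(iii)]{SEB26} bounds the dimension of deterministic global attractors from the same inequality for differences; see also~\cite{PPZ26}. We have not compared the proofs, and we claim no priority for our covering estimate (Proposition~\ref{p3.3}), which is proved here in full.

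\medskip
Section~\ref{s2} fixes the setting. The construction of the attractor and the covering estimate are given in Section~\ref{s3}, and Section~\ref{s4} applies them to problem~\eqref{1.1}, \eqref{1.2}. Two facts about the noise are proved in the Appendix.

\subsection*{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product in~$H$, $B(R)$ for the closed ball of radius~$R$ centred at zero, and $[0,v]$ for the segment joining~$0$ and~$v$. For subsets of~$H$, we set
$$
d(F,G)=\sup_{u\in F}\inf_{v\in G}\|u-v\|,\qquad d^s(F,G)=\max\{d(F,G),d(G,F)\}.
$$
The fractal dimension is $\dim_f(F)=\limsup_{r\to0}\ln n_r(F)/\ln r^{-1}$, where $n_r(F)$ is the least number of balls of radius~$r$ covering~$F$. The letters $c$, $C$, $C_i$ denote positive non-random constants depending only on the data of the problem; $c$ and~$C$ may change from line to line.

\section{Preliminaries}
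\label{s2}
\subsection{Random exponential attractors}
\label{s2.1}
Let $\{\theta_t,t\in\R\}$ be a group of measure-preserving maps of a probability space $(\Omega,\FF,\IP)$, jointly measurable in~$(t,\omega)$. By an RDS in a separable Hilbert space~$H$ we mean a family of continuous maps $\varphi_t^\omega:H\to H$, $t\ge0$, jointly measurable in~$(t,\omega,u)$, such that $\varphi_0^\omega$ is the identity and $\varphi_{t+s}^\omega=\varphi_t^{\theta_s\omega}\circ\varphi_s^\omega$ on a shift-invariant event of full measure. A family of compact sets~$\MM_\omega$ is a {\it random compact set\/} if $d(u,\MM_\omega)$ is a random variable for each $u\in H$. The next definition is that of~\cite{SZ13}.

\begin{definition}\label{d2.1}
An {\it exponential attractor\/} of an RDS is a random compact set~$\MM_\omega$ for which, almost surely:
\begin{description}
\item[Semi-invariance.] $\varphi_t^\omega(\MM_\omega)\subset\MM_{\theta_t\omega}$ whenever $t\ge0$.
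\item[Exponential attraction.] $d(\varphi_t^\omega(B),\MM_{\theta_t\omega})\le C(B)e^{-\beta t}$ for all balls~$B$ and all $t\ge0$, with non-random $C(B)$ and $\beta>0$.
\item[Finite-dimensionality.] $\dim_f(\MM_\omega)$ is bounded by a finite random variable.
\item[Time continuity.] $d^s(\MM_{\theta_t\omega},\MM_\omega)$ is H\"older continuous in~$t$ on bounded intervals, with a fixed exponent.
\end{description}
\end{definition}

\subsection{Reaction--diffusion system with additive noise}
\label{s2.2}
We assume that $h\in H=L^2(D,\R^m)$, that $a+a^t\ge2\nu I$ with $\nu>0$, and that $f\in C^1(\R^m,\R^m)$ satisfies
\begin{equation}\label{2.1}
\begin{gathered}
f(u)\cdot u\ge c|u|^{p+1}-C,\qquad f'(u)+f'(u)^t\ge-2LI,\\
|f'(u)|\le C(1+|u|)^{p-1},
\end{gathered}
\end{equation}
where $L,p\ge0$ and $(n-2)p\le n+2$. Put $V=H_0^1(D,\R^m)$ and $q=\max\{2,p+1\}$. Then $V\subset L^q$ and $|f(u)|\le C(1+|u|)^{q-1}$. The noise is
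$$
\eta=\p_t\zeta,\qquad \zeta(t)=\sum_{j\ge1}b_j\beta_j(t)e_j,\qquad \sum_{j\ge1}b_j^2<\infty,
$$
where $\beta_j$ are independent two-sided Brownian motions and $\{e_j\}\subset V$ is an orthonormal basis of~$H$ with $-\Delta e_j=\lambda_je_j$.

We take for~$\IP$ the law of~$\zeta$ on $\Omega=\{\omega\in C(\R,H):\omega(0)=0\}$, with the topology of locally uniform convergence, and set $\theta_s\omega=\omega(s+\cdot)-\omega(s)$. Since we shall evaluate random variables at randomly shifted points, $\FF$ is the Borel $\sigma$-algebra and not its completion.

Let $A=-a\Delta$ with the Dirichlet condition. For every $\omega\in\Omega$, the stochastic convolution
$$
z^\omega(t)=\int_0^te^{-(t-\sigma)A}d\omega(\sigma):=\omega(t)-A\int_0^te^{-(t-\sigma)A}\omega(\sigma)\,d\sigma,\quad t\ge0,
$$
is defined in the dual of $H^2\cap V$. It is continuous in~$(t,\omega)$ in that space, and
\begin{equation}\label{2.2}
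z^\omega(0)=0,\qquad z^\omega(s+t)=e^{-tA}z^\omega(s)+z^{\theta_s\omega}(t).
\end{equation}
Given $\alpha>0$, let $N_\omega$ be the least number in $[2,\infty]$ such that
\begin{equation}\label{2.3}
\|z^{\theta_s\omega}(t)-z^{\theta_{s'}\omega}(t')\|_{L^q}\le N_\omega(1+|s|+t)\,\delta^{2\alpha}
\end{equation}
for all $s,s'\in\R$ and $t,t'\ge0$ with $\delta:=|s-s'|+|t-t'|\in(0,1]$. The function $\omega\mapsto N_\omega$ is lower semicontinuous, hence measurable, and its definition gives
\begin{equation}\label{2.4}
N_{\theta_s\omega}\le(1+|s|)N_\omega,\quad s\in\R.
\end{equation}
This is the only random constant that we shall need. The following consequence of Kolmogorov's continuity criterion is proved in Section~\ref{s5.2}.

\begin{lemma}\label{l2.2}
For some $\alpha\in(0,\frac12)$, all the moments of~$N_\omega$ are finite.
\end{lemma}

We fix this~$\alpha$. The substitution $u=v+y$ with $y=\e z^\omega$ turns~\eqref{1.1}, \eqref{1.2} into
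\begin{equation}\label{2.5}
\dot v-a\Delta v+f(v+y)=h,\qquad v\bigr|_{\p D}=0,\qquad v(0)=u_0.
\end{equation}
We use the standard well-posedness result given by the monotonicity method (see~\cite[Chapter~2]{Lio69} and~\cite[Chapters~II and~XV]{CV02}): for $y\in C(\R_+,L^q)$ and $u_0\in H$, problem~\eqref{2.5} has a unique solution
$$
v\in C(\R_+,H)\cap L^2_{\rm loc}(\R_+,V)\cap L^q_{\rm loc}(\R_+,L^q),
$$
and $v(t)$ depends continuously on~$(u_0,y)$. Moreover, if~$w$ is a solution or the difference of two solutions, then $\|w\|^2$ is locally absolutely continuous and $\p_t\|w\|^2=2(\dot w,w)$, the brackets denoting the duality with~$V$.

On the invariant event $\{N_\omega<\infty\}$ we set $\varphi_t^{\e,\omega}(u_0)=v(t)+\e z^\omega(t)$; elsewhere we take the identity map. By~\eqref{2.2} and uniqueness this is an RDS, the one associated with~\eqref{1.1}, \eqref{1.2}.

\section{Abstract results}
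\label{s3}
\subsection{Construction of an exponential attractor}
\label{s3.1}
In this subsection, $\{\varphi_t^{\e,\omega}\}$, $\e\in[-1,1]$, are arbitrary RDS in~$H$. We suppose that there is a shift-invariant event~$\Omega_*$ of full measure on which all of them have the co-cycle property, $\varphi_t^{0,\omega}=\varphi_t^0$ does not depend on~$\omega$, and a finite random variable $N_\omega\ge2$ satisfying~\eqref{2.4} is given. From now on $\omega\in\Omega_*$. For an integer $k\ge1$, we write
$$
X\lesssim Y\qquad\mbox{if}\qquad X\le(e^kN_\omega)^C\,Y,
$$
where~$C$ is independent of~$k$, $\omega$, and all other variables. By~\eqref{2.4}, an estimate of this kind for a pair $(j,\theta_s\omega)$ with $j\le2k$ and $|s|\le3k$ implies one for~$(k,\omega)$.

\begin{condition}\label{c3.1}
There are $\mu,\alpha\in(0,1]$ and $L\ge0$ such that, with $B_k=B(e^{\mu k})$, the following holds for all $\omega\in\Omega_*$, $\e,\e'\in[-1,1]$, and $k\ge1$.
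\begin{description}
\item[\it Dissipativity.] For $u\in H$ and $t\ge0$,
\begin{equation}\label{3.1}
\|\varphi_t^{\e,\theta_{-t}\omega}(u)\|\le e^{-2\mu t}\|u\|+N_\omega^C.
\end{equation}
\item[\it Continuity.] The map $\varphi_t^{\e,\omega}$ is Lipschitz on~$H$ with constant~$e^{Lt}$. Moreover, let $u\in B_k$, $t,t'\in[0,k]$, and $\rho:=|t-t'|+|\e-\e'|+|s|\le1$. If $t,t'\ge1$ or $u=0$, then
\begin{equation}\label{3.2}
\|\varphi_t^{\e,\omega}(u)-\varphi_{t'}^{\e',\theta_s\omega}(u)\|\lesssim\rho^\alpha.
\end{equation}
\item[\it Covering.] The set $\varphi_k^{\e,\omega}(B_k)$ can be covered by at most~$e^{Ck}$ balls of radius~$Ce^{-k}$.
\item[\it Marks.] There are countably many random variables whose values form a set $\TT_\omega\subset\R$ such that $\TT_{\theta_s\omega}=\TT_\omega-s$ for all~$s$, and each closed interval of length~$1$ contains one or two points of~$\TT_\omega$.
\end{description}
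\end{condition}

\begin{theorem}\label{t3.2}
Under Condition~\ref{c3.1}, there are random compact sets~$\MM_\omega^\e$ that have the three properties of Theorem~A on~$\Omega_*$. The set~$\MM_\omega^0$ is non-random, and there is $\gamma\in(0,1]$ such that
\begin{equation}\label{3.3}
d^s\bigl(\MM_\omega^\e,\MM_{\theta_s\omega}^{\e'}\bigr)\le N_\omega^C\bigl(|\e-\e'|+|s|\bigr)^\gamma,\quad \e,\e',s\in[-1,1].
\end{equation}
\end{theorem}

\begin{proof}
{\it Step~1: Finite nets}. Fix $k\ge1$ and a countable dense set $Q_k\subset B_k$. Call $F\subset B_k$ an {\it $r$-net for a map\/}~$\psi$ if $d(\psi(B_k),\psi(F))\le r$. If two maps differ by at most~$r$ on~$B_k$, then an $r$-net for one of them is a $3r$-net for the other.

Pick a point of $\varphi_k^{\e,\omega}(Q_k)$ in each ball of the covering that meets this set. Since~$Q_k$ is dense, we see that $\varphi_k^{\e,\omega}$ has an $r_k$-net in~$Q_k$ with at most~$e^{Ck}$ elements, where $r_k=C_0e^{-k}$. Let~$F_k^0$ be such a net for the non-random map~$\varphi_k^0$.

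Put $Z_k(\omega)=(e^kN_\omega)^{C_1}$. By~\eqref{3.2}, if~$C_1$ is large, then for any two points $(\e,s)$ and $(\e',s')$ of the square $[-1,1]^2$ with $|\e-\e'|+|s-s'|\le Z_k(\omega)^{-1}$ we have
\begin{equation}\label{3.4}
\sup_{u\in B_k}\|\varphi_k^{\e,\theta_s\omega}(u)-\varphi_k^{\e',\theta_{s'}\omega}(u)\|\le r_k.
\end{equation}
Take the union of the $r_k$-nets corresponding to a grid of at most $CZ_k(\omega)^2$ points in the square, with mesh at most~$Z_k(\omega)^{-1}$. It is a $3r_k$-net for all the maps $\varphi_k^{\e,\theta_s\omega}$, $(\e,s)\in[-1,1]^2$, at once. Among the finite subsets of~$Q_k$ with this property, consider those of least cardinality, and let~$F_k(\omega)$ be the first of them in a fixed enumeration. Then $\#F_k(\omega)\lesssim1$. The property can be tested on rational~$(\e,s)$ and on points of~$Q_k$, so that $F_k(\omega)$ is measurable in~$\omega$.

\smallskip
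{\it Step~2: Continuous nets}. For $\tau\in\TT_\omega$, define the cut-off
$$
\chi_\tau=\min\bigl\{1,\ (2-|\tau|)_+,\ |\e|Z_k(\theta_\tau\omega)\bigr\},
$$
and put
$$
G_k^\e(\omega)=F_k^0\cup\bigcup_{\tau\in\TT_\omega}\ \bigcup_{v\in F_k(\theta_\tau\omega)}[0,\chi_\tau v]\quad(k\ge1),\qquad G_0^\e(\omega)=\{0\}.
$$
At most eight of the numbers~$\chi_\tau$ are non-zero. Hence $G_k^\e(\omega)$ is a subset of~$B_k$ made of $\lesssim1$ points and segments. It is the closure of countably many random points, and $G_k^0(\omega)=F_k^0\cup\{0\}$ is non-random. We claim that
\begin{gather}
G_k^\e(\omega)\mbox{ is a $3r_k$-net for }\varphi_k^{\e,\omega},\label{3.5}\\
d^s\bigl(G_k^\e(\omega),G_k^{\e'}(\theta_s\omega)\bigr)\lesssim|\e-\e'|+|s|\quad\mbox{for $|s|\le1$}.\label{3.6}
\end{gather}

To prove~\eqref{3.5}, take $\tau\in\TT_\omega$ with $|\tau|\le1$ and write $\omega=\theta_{-\tau}(\theta_\tau\omega)$. If $|\e|Z_k(\theta_\tau\omega)\ge1$, then $\chi_\tau=1$, and $G_k^\e(\omega)$ contains the net~$F_k(\theta_\tau\omega)$. Otherwise, \eqref{3.4} at~$\theta_\tau\omega$ shows that $\varphi_k^{\e,\omega}$ and~$\varphi_k^0$ differ by at most~$r_k$ on~$B_k$, so that~$F_k^0$ is the required net.

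To prove~\eqref{3.6}, note that when~$\omega$ is replaced by~$\theta_s\omega$, a mark~$\tau$ becomes $\tau-s$, while the point~$\theta_\tau\omega$ stays the same. Thus only the cut-offs change. They remain zero if $|\tau|\ge3$, and otherwise change by at most $|s|+|\e-\e'|Z_k(\theta_\tau\omega)$. Since $\|v\|\le e^k$ on~$B_k$, this gives~\eqref{3.6}.

\smallskip
{\it Step~3: The attractor}. For integers $j\ge0$ and real numbers $t\ge j$, set
\begin{equation}\label{3.7}
\KK_{j,t}^\e(\omega)=\varphi_t^{\e,\theta_{-t}\omega}\bigl(G_j^\e(\theta_{-t}\omega)\bigr),\qquad
\MM_\omega^\e=\overline{\bigcup_{j\ge0}\ \bigcup_{t\ge j}\KK_{j,t}^\e(\omega)}.
\end{equation}
The set $\MM_\omega^0$ does not depend on~$\omega$; we use it as the value of~$\MM_\omega^\e$ outside~$\Omega_*$. Semi-invariance follows from the identity $\varphi_s^{\e,\omega}(\KK_{j,t}^\e(\omega))=\KK_{j,t+s}^\e(\theta_s\omega)$ and the continuity of~$\varphi_s^{\e,\omega}$.

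To prove attraction, let $u\in B(R)$ and $T=1+\mu^{-1}\ln(1+R)$. If $t\ge T$ and $k=\lfloor t\rfloor$, then $u\in B_k$. By~\eqref{3.5} and the Lipschitz property on the time interval~$[k,t]$, there is $v\in G_k^\e(\omega)$ such that
$$
\|\varphi_t^{\e,\omega}(u)-\varphi_t^{\e,\omega}(v)\|\le3e^Lr_k\le Ce^{-t}.
$$
If $t\le T$, we take $v=0$ and bound the same norm by $Re^{Lt}\le Re^{(L+1)T}e^{-t}$. In both cases $\varphi_t^{\e,\omega}(v)\in\MM_{\theta_t\omega}^\e$, and the constants depend only on~$R$.

\smallskip
{\it Step~4: Truncation}. Let $\MM_{\omega,k}^\e$ be the union of the sets $\KK_{j,t}^\e(\omega)$ with $j\le t\le2k$. We show that
\begin{equation}\label{3.8}
d^s(\MM_\omega^\e,\MM_{\omega,k}^\e)\le N_\omega^Ce^{-k},\quad k\ge1.
\end{equation}
Consider a point $u=\varphi_t^{\e,\theta_{-t}\omega}(v)$ with $v\in G_j^\e(\theta_{-t}\omega)$ and $t\ge j$. As $\|v\|\le e^{\mu t}$, inequality~\eqref{3.1} gives
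\begin{equation}\label{3.9}
\|u\|\le1+N_\omega^C.
\end{equation}
Suppose that $t>2k$. Then $u=\varphi_k^{\e,\theta_{-k}\omega}(v')$, where $v'=\varphi_{t-k}^{\e,\theta_{-t}\omega}(v)$, and~\eqref{3.1} at~$\theta_{-k}\omega$ yields
$$
\|v'\|\le e^{-2\mu(t-k)+\mu t}+N_{\theta_{-k}\omega}^C\le1+\bigl((1+k)N_\omega\bigr)^C.
$$
If $v'\in B_k$, then~$u$ is within~$3r_k$ of~$\KK_{k,k}^\e(\omega)$ by~\eqref{3.5}. If not, the right-hand side exceeds~$e^{\mu k}$, which forces $e^k\le N_\omega^{C}$ with a larger~$C$. Since $0\in\KK_{0,0}^\e(\omega)$, in that case~\eqref{3.9} gives $d(u,\MM_{\omega,k}^\e)\le\|u\|\le N_\omega^Ce^{-k}$. This proves~\eqref{3.8}.

The pieces of the truncated set vary in a H\"older way. Namely, if $t,t'\in[j,2k]$ and $\rho=|t-t'|+|\e-\e'|+|s|\le1$, then
\begin{equation}\label{3.10}
d^s\bigl(\KK_{j,t}^\e(\omega),\KK_{j,t'}^{\e'}(\theta_s\omega)\bigr)\lesssim\rho^\alpha.
\end{equation}
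Indeed, $\theta_{-t}\omega$ and $\theta_{s-t'}\omega$ differ by a shift of size at most~$\rho$. So we can compare the initial sets by~\eqref{3.6} and the Lipschitz property, and the maps by~\eqref{3.2}. The latter applies because either $t,t'\ge j\ge1$, or $j=0$ and the initial point is zero.

\smallskip
{\it Step~5: Dimension and measurability}. For each $j\le2k$, inequality~\eqref{3.10} allows us to choose $\lesssim1$ values of $t\in[j,2k]$ so that $\MM_{\omega,k}^\e$ is within~$e^{-k}$ of the union of the corresponding sets~$\KK_{j,t}^\e(\omega)$. Each of these sets is the image, under an $e^{2Lk}$-Lipschitz map, of $\lesssim1$ points and segments of length at most~$e^{2k}$. It is therefore covered by $\lesssim1$ balls of radius~$e^{-k}$. In view of~\eqref{3.8}, for every $k\ge1$,
$$
\MM_\omega^\e\mbox{ is covered by at most $(e^kN_\omega)^{C_2}$ balls of radius $N_\omega^Ce^{-k}$}.
$$
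Hence $\MM_\omega^\e$ is compact, and letting $k\to\infty$ we get $\dim_f(\MM_\omega^\e)\le C_2$.

By~\eqref{3.10}, it suffices to use rational~$t$ in~\eqref{3.7}. Thus $\MM_\omega^\e$ is the closure of countably many random points, and so it is a random compact set.

\smallskip
{\it Step~6: H\"older continuity}. Let $\rho=|\e-\e'|+|s|$. For $\rho>1$, inequality~\eqref{3.3} follows from~\eqref{3.9} and~\eqref{2.4}. For $0<\rho\le1$, we combine~\eqref{3.8} at~$\omega$ and at~$\theta_s\omega$ with~\eqref{3.10} for $t=t'$:
$$
d^s\bigl(\MM_\omega^\e,\MM_{\theta_s\omega}^{\e'}\bigr)\le N_\omega^{C}\bigl(e^{-k}+e^{C_3k}\rho^\alpha\bigr),\quad k\ge1.
$$
Setting $\gamma=\alpha/(C_3+1)$ and choosing~$k$ so that $\rho^{-\gamma}<e^k\le e\rho^{-\gamma}$, we obtain~\eqref{3.3}.
\end{proof}

\subsection{A covering estimate}
\label{s3.2}
The covering property will be derived from the following deterministic fact. In its statement, $\{e_j\}$ is any orthonormal basis of~$H$, $0\le\lambda_j\to\infty$, $\nu>0$, $L\ge0$, and
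$$
\Lambda=\sum_{j\ge1}(L+3-\nu\lambda_j)_+,
$$
a sum with finitely many non-zero terms.

\begin{proposition}\label{p3.3}
Let $u_1,\dots,u_M\in C([0,T],H)$ and $\|u_i(0)\|\le R$, where $R>0$. Suppose that, for each difference $w=u_i-u_l$, the function $\|w\|^2$ is absolutely continuous and
\begin{equation}\label{3.11}
\tfrac12\,\p_t\|w\|^2\le\sum_{j\ge1}(L-\nu\lambda_j)(w,e_j)^2\quad\mbox{a.e.}
\end{equation}
If $\|u_i(T)-u_l(T)\|\ge Re^{-3T}\sqrt{2\Lambda T+6}$ for all $i\ne l$, then $M\le12\,e^{\Lambda T}$.
\end{proposition}

\begin{proof}
We first note that, for any $y_1,\dots,y_M\in H$ and any~$j$, the differences $w_{il}=y_i-y_l$ satisfy
\begin{equation}\label{3.12}
\sum_{i,l}(w_{il},e_j)^2e^{-\|w_{il}\|^2/2}\le\sum_{i,l}e^{-\|w_{il}\|^2/2}.
\end{equation}
Indeed, let~$\xi$ be a standard Gaussian vector in the span of $e_j,y_1,\dots,y_M$. For~$w$ in this span we have $\E\,e^{\mathrm i(\xi,w)}=e^{-\|w\|^2/2}$. Differentiating twice in the direction~$e_j$ and summing over $w=w_{il}$, we find
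$$
\sum_{i,l}\bigl(1-(w_{il},e_j)^2\bigr)e^{-\|w_{il}\|^2/2}
=\E\Bigl\{(\xi,e_j)^2\Bigl|\sum_le^{\mathrm i(\xi,y_l)}\Bigr|^2\Bigr\}\ge0.
$$

Now take $y_i(t)=R^{-1}e^{3t}u_i(t)$ and denote by~$S(t)$ the right-hand side of~\eqref{3.12}. By~\eqref{3.11},
$$
\tfrac12\,\p_t\|w_{il}\|^2\le\sum_j(L+3-\nu\lambda_j)_+(w_{il},e_j)^2,
$$
and so~\eqref{3.12} gives $\dot S\ge-\Lambda S$. At time~$0$ we have $\|w_{il}\|\le2$, and at time~$T$ we have $\|w_{il}\|^2\ge2\Lambda T+6$ for $i\ne l$. Therefore
$$
M^2e^{-\Lambda T-2}\le e^{-\Lambda T}S(0)\le S(T)\le M+M^2e^{-\Lambda T-3},
$$
whence $M\le(e^{-2}-e^{-3})^{-1}e^{\Lambda T}\le12\,e^{\Lambda T}$.
\end{proof}

\section{Application to the reaction--diffusion system}
\label{s4}
\subsection{Statement of the main result}

\begin{theorem}\label{t4.1}
Under the hypotheses of Section~\ref{s2.2}, the RDS associated with \eqref{1.1}, \eqref{1.2} has, for each $\e\in[-1,1]$, an exponential attractor~$\MM_\omega^\e$ in the sense of Definition~\ref{d2.1}, and these attractors satisfy all the conclusions of Theorems~A and~B.
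\end{theorem}

We may assume that $b_j\ne0$ for some~$j$. Indeed, for zero noise we can use, for all~$\e$, the set~$\MM^0$ that the theorem provides for a non-zero noise. The marks are then supplied by the next lemma, which is proved in Section~\ref{s5.1}.

\begin{lemma}\label{l4.2}
If some~$b_j$ is non-zero, then a set of marks~$\TT_\omega$ as in Condition~\ref{c3.1} exists on a shift-invariant event~$\Omega_0$ of full measure.
\end{lemma}

Put $\Omega_*=\Omega_0\cap\{N_\omega<\infty\}$. It suffices to check the first three items of Condition~\ref{c3.1}. Theorem~\ref{t3.2} then gives Theorems~A and~B with $P_\omega=N_\omega^C$, whose moments are finite by Lemma~\ref{l2.2}. The time continuity in Definition~\ref{d2.1} follows from~\eqref{3.3}, applied at~$\theta_t\omega$, and~\eqref{2.4}.

\subsection{Proof of Theorem~\ref{t4.1}}
{\it Step~1: Dissipativity}. Let~$v$ solve~\eqref{2.5}, and put
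$$
u=v+y,\qquad E=1+\|\nabla v\|^2+\|u\|_{L^q}^q.
$$
Multiplication of~\eqref{2.5} by~$v$ gives
$$
\tfrac12\,\p_t\|v\|^2+\nu\|\nabla v\|^2+(f(u),u)\le(f(u),y)+(h,v).
$$
Here $\nu\|\nabla v\|^2+(f(u),u)\ge cE-C(1+\|y\|_{L^q}^q)$. For $p\ge1$ this follows from the first inequality in~\eqref{2.1}. For $p<1$ we have $q=2$, and we use $(f(u),u)\ge-C$ and the Poincar\'e inequality. By Young's inequality, $(f(u),y)+(h,v)\le\frac c2E+C(1+\|y\|_{L^q}^q)$. Since $\|v\|^2\le CE$, there is $\mu\in(0,1]$ such that
\begin{equation}\label{4.1}
\p_t\|v\|^2+4\mu\|v\|^2+\mu E\le C\bigl(1+\|y\|_{L^q}^q\bigr).
\end{equation}
For $y=\e z^\omega$ and $t\le1$, we have $\|y(t)\|_{L^q}\le N_\omega$ by~\eqref{2.3}, and hence
$$
\|\varphi_t^{\e,\omega}(u_0)\|\le e^{-2\mu t}\|u_0\|+CN_\omega^{q/2}.
$$
For general~$t$, we split $[-t,0]$ at the integers and apply this bound on each piece. In view of~\eqref{2.4}, we obtain
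$$
\|\varphi_t^{\e,\theta_{-t}\omega}(u_0)\|\le e^{-2\mu t}\|u_0\|+C\sum_{i\ge0}e^{-2\mu i}\bigl((i+2)N_\omega\bigr)^{q/2},
$$
which implies~\eqref{3.1}, because $N_\omega\ge2$.

\smallskip
{\it Step~2: Covering}. Let $v_1,v_2$ solve~\eqref{2.5} with $y=y_1,y_2$, and let $u_i$, $E_i$ be as in Step~1. The function $w=v_1-v_2$ equals $(u_1-u_2)-(y_1-y_2)$. Using the second inequality in~\eqref{2.1} and the bound $\|f(u_i)\|_{L^{q/(q-1)}}\le CE_i$, we get
\begin{equation}\label{4.2}
\tfrac12\,\p_t\|w\|^2+\nu\|\nabla w\|^2\le L\|u_1-u_2\|^2+C(E_1+E_2)\|y_1-y_2\|_{L^q}.
\end{equation}
If $y_1=y_2=\e z^\omega$, then $w=u_1-u_2$, and~\eqref{4.2} is exactly~\eqref{3.11}. In particular, $\varphi_t^{\e,\omega}$ is $e^{Lt}$-Lipschitz. Apply Proposition~\ref{p3.3} with $T=k$ and $R=e^k$. It shows that a subset of $\varphi_k^{\e,\omega}(B_k)$ whose points are at least $e^{-2k}\sqrt{2\Lambda k+6}$ apart has at most $12e^{\Lambda k}$ elements. A maximal subset of this kind provides the centres of the required covering.

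\smallskip
{\it Step~3: Continuity}. It remains to prove~\eqref{3.2}. Let $u_0\in B_k$. By~\eqref{2.3}, all the functions $y=\e z^{\theta_s\omega}$ with $|\e|,|s|\le1$ satisfy $\|y\|_{L^q}\lesssim1$ on $[0,k+1]$. For the corresponding solutions, \eqref{4.1} gives
\begin{equation}\label{4.3}
\int_0^{k+1}E\,dt\lesssim1.
\end{equation}
Let $v_1,v_2$ be such solutions or their time translates $v(\cdot+\delta)$, $0\le\delta\le1$, which solve the same equation with~$y(\cdot+\delta)$. Then~\eqref{4.2}, \eqref{4.3} and the Gronwall inequality imply
\begin{equation}\label{4.4}
\|u_1(t)-u_2(t)\|^2\lesssim\|v_1(\sigma)-v_2(\sigma)\|^2+\sup_{[0,k]}\|y_1-y_2\|_{L^q},\quad 0\le\sigma\le t\le k.
\end{equation}

Take first $y_1=\e z^\omega$, $y_2=\e'z^{\theta_s\omega}$, and $\sigma=0$. By~\eqref{2.3}, the right-hand side of~\eqref{4.4} is $\lesssim|\e-\e'|+|s|^{2\alpha}$. This proves~\eqref{3.2} for $t=t'$.

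By the triangle inequality, it is now enough to compare one solution at two times~$t$ and $t'=t+\delta$, where $0<\delta\le1$. Take $v_1=v$ and $v_2=v(\cdot+\delta)$ in~\eqref{4.4}. The last term is then $\lesssim\delta^{2\alpha}$, so we only need one $\sigma\in[0,t]$ for which $g_\sigma=v(\sigma+\delta)-v(\sigma)$ satisfies $\|g_\sigma\|^2\lesssim\delta$. If $u_0=0$, then $\sigma=0$ will do, by~\eqref{4.1}. If $t\ge1$, we average over~$\sigma$, as in the usual estimate of time translates~\cite{AL83}. Equation~\eqref{2.5} gives
$$
|(\dot v,g)|\le C\bigl(E+\|\nabla g\|^2+\|g\|_{L^q}^q\bigr),\quad g\in V,
$$
and so, by~\eqref{4.3} and the bound for~$y$,
$$
\int_0^1\|g_\sigma\|^2d\sigma=\int_0^\delta\!\!\int_0^1\bigl(\dot v(\sigma+r),g_\sigma\bigr)\,d\sigma\,dr\lesssim\delta.
$$
Hence a suitable $\sigma\in[0,1]$ exists. This establishes Condition~\ref{c3.1}, and with it Theorem~\ref{t4.1}.\qed

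\section{Appendix}
\label{s5}
\subsection{A stationary set of marks}
\label{s5.1}
\begin{proof}[Proof of Lemma~\ref{l4.2}]
Let $b_j\ne0$ and $W(t)=(\omega(t),e_j)$. For a compact interval~$J$, let the random variable~$\tau_J$ be the leftmost point at which~$W$ attains its maximum over~$J$. Call a real number a {\it peak\/} if it equals~$\tau_J$ for some~$J$ and is at distance greater than~$1$ from both ends of~$J$. Shrinking~$J$, we may take its ends to be rational. The peaks of~$\theta_s\omega$ are those of~$\omega$ shifted by~$-s$. Distinct peaks are more than~$1$ apart, since $\tau<\tau'\le\tau+1$ would give both $W(\tau)\ge W(\tau')$ and $W(\tau)<W(\tau')$.

For $J=[-4i-4,-4i]$, $i\ge0$, the events that~$\tau_J$ is at distance greater than~$1$ from the ends of~$J$ are independent and have the same positive probability (equal to~$\frac13$ by the arcsine law). Thus the invariant event~$\Omega_0$ that the set of peaks is unbounded below has full measure. On~$\Omega_0$, the last peak~$\pi_s$ in $(-\infty,s]$ is a well-defined random variable, and we put
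$$
\TT_\omega=\{s\in\R:s-\pi_s\in\Z\}.
$$
In other words, we start from each peak and make unit steps until the next peak. Clearly, $\TT_{\theta_s\omega}=\TT_\omega-s$. A closed unit interval contains at most one peak, and hence one or two marks. Finally, $\TT_\omega$ is the set of values of the random variables $\pi_s+\lfloor s-\pi_s\rfloor$, $s\in\Q$.
\end{proof}

\subsection{Regularity of the stochastic convolution}
\label{s5.2}
We use Kolmogorov's criterion in the following form~\cite[Theorem~I.2.1]{RY99}. Let~$X$ be a random field on a square in~$\R^2$, with values in a separable Banach space, such that $\E\|X(\xi)-X(\xi')\|^r\le C|\xi-\xi'|^{r\vartheta}$, where $r\ge1$. If $0<\vartheta'<\vartheta-2/r$, then~$X$ has a modification whose $\vartheta'$-H\"older constant has $r$-th moment bounded in terms of $C,r,\vartheta,\vartheta'$ and the size of the square.

\begin{proof}[Proof of Lemma~\ref{l2.2}]
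There is $\kappa\in(0,1]$ such that
\begin{equation}\label{5.1}
\|e_j\|_{L^q}^2\le C\lambda_j^{1-\kappa}.
\end{equation}
If $(n-2)p<n+2$, which covers the range of~\cite[Theorem~4.1]{SZ13}, this is the Gagliardo--Nirenberg inequality, with $1-\kappa=n(\frac12-\frac1q)$. In the endpoint case $q=\frac{2n}{n-2}$, it holds with $\kappa=\frac1n$, by interpolation between $\|e_j\|=1$ and the bound $\|e_j\|_{L^\infty}\le C\lambda_j^{(n-1)/4}$ for Dirichlet eigenfunctions of a smooth bounded domain~\cite{Gri02}.

Write
$$
z^{\theta_s\omega}(t)=\sum_jb_j\int_\R\Gamma_{s,t}^j(\sigma)e_j\,d\beta_j(\sigma),\qquad
\Gamma_{s,t}^j(\sigma)={\bf 1}_{[s,s+t]}(\sigma)\,e^{-\lambda_j(s+t-\sigma)a}.
$$
With $\delta=|s-s'|+|t-t'|$, these matrix kernels satisfy
$$
\int_\R|\Gamma_{s,t}^j-\Gamma_{s',t'}^j|^2d\sigma\le C\min\{\delta,\lambda_j^{-1}\}\le C\delta^\kappa\lambda_j^{\kappa-1}.
$$
Indeed, the bound $C\lambda_j^{-1}$ holds for each kernel separately, because $|e^{-\sigma a}|\le e^{-\nu\sigma}$ for $\sigma\ge0$. As for the bound~$C\delta$, the symmetric difference of the supports contributes at most~$2\delta$, and their intersection at most $C\lambda_j^{-1}\min\{1,\lambda_j\delta\}^2\le C\delta$.

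Thus, at a point $x\in D$, the increment $Y=z^{\theta_s\omega}(t)-z^{\theta_{s'}\omega}(t')$ is a centred Gaussian vector with $\E|Y(x)|^2\le C\delta^\kappa\sum_jb_j^2\lambda_j^{\kappa-1}|e_j(x)|^2$. For $r\ge q$, Minkowski's inequality, the equivalence of Gaussian moments, and~\eqref{5.1} give
$$
\bigl(\E\|Y\|_{L^q}^r\bigr)^{2/r}\le C_r\bigl\|\E|Y(\cdot)|^2\bigr\|_{L^{q/2}}
\le C_r\delta^\kappa\sum_jb_j^2\lambda_j^{\kappa-1}\|e_j\|_{L^q}^2\le C_r\delta^\kappa\sum_jb_j^2.
$$
Applied to finite sums, the same computation justifies the convergence of the series in $L^r(\Omega,L^q)$.

Take $\alpha=\kappa/8$ and any $r>\max\{q,8/\kappa\}$. We apply the criterion with $\vartheta=\kappa/2$ and $\vartheta'=2\alpha$ on the squares $[i,i+2]\times[l,l+2]$, where $i,l\in\Z$ and $l\ge0$. The field $z^{\theta_s\omega}(t)$ is continuous in a weaker norm, so it coincides almost surely with its continuous modification. Its $2\alpha$-H\"older constants~$X_{il}$ on these squares therefore satisfy $\E X_{il}^r\le C_r$. Any two points with $\delta\le1$ lie in a common square, whence
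$$
N_\omega\le2+C\sup_{i,l}\frac{X_{il}}{1+|i|+l},\qquad
\E N_\omega^r\le C_r\sum_{i,l}(1+|i|+l)^{-r}<\infty.
$$
Since~$r$ is arbitrarily large, the lemma follows.
\end{proof}

\end{document}
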